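\documentclass[a4paper,10pt]{amsart}

\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\lev}[2]{\langle #1\rangle_{#2}}
\newcommand{\sep}{\begin{center}***\end{center}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\StMod}{\mathsf{StMod}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
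\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title{Optimal bounds for universal coefficient theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how short the resolutions behind a universal coefficient theorem can be made, if one is free to use any set of test objects, compact or not. For the derived category of a regular variety of dimension $d$ over a field of cardinality $\aleph_n$, we show that the optimal number of cones is exactly $\min(d,n+1)$. Hence such a category has a universal coefficient theorem if and only if $d\le 1$ or the field is countable. In particular the derived category of $\C[x,y]$ has no Rosick\'y functor, which answers a question of Neeman in the negative already for compactly generated categories.

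The lower bound is proved for triangulated categories with a tensor action. It also applies to singular schemes, stable module categories and ring spectra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a triangulated category $\cT$ with coproducts. A universal coefficient theorem (UCT) expresses the morphisms of $\cT$ in terms of a homological invariant $h$, by means of short exact sequences
\begin{equation}\label{eq:uct}
0\longrightarrow \Ext^1(h\Sigma X,hY)\longrightarrow \cT(X,Y)\longrightarrow \Hom(hX,hY)\longrightarrow 0 .
\end{equation}
To obtain an invariant, one chooses a set $\cC$ of test objects and lets $hX$ record the maps from $\cC$ to $X$. The UCT holds when every object has a resolution of length one by coproducts of test objects (Definition~\ref{defi:uct}). Dell'Ambrogio, Stevenson and \v S\v tov\'i\v cek \cite{DSS} used Gorenstein homological algebra to certify that a \emph{given} set of compact objects has this property. Here we study the problem that precedes the choice of~$\cC$.

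\begin{question}\label{q:main}
Which triangulated categories have a UCT for some set of test objects? If there is none, how short can the resolutions be made?
\end{question}

To make the second part precise, let $\Dim\cT$ be the least $r$ for which some set $\cC$ builds every object of $\cT$ by coproducts, retracts and at most $r$ cones (Definition~\ref{defi:dim}). A UCT forces $\Dim\cT\le1$. More generally, resolutions of length $r$ force $\Dim\cT\le r$.

There are two familiar sources of upper bounds. The first is homological: the derived category of a ring of global dimension $d$ has $\Dim\le d$. The second is set-theoretic. If $\cT$ is compactly generated and its compact objects have at most $\aleph_n$ morphisms up to isomorphism, then they form a Gorenstein category of dimension at most $n+1$, and $\Dim\cT\le n+1$; see \cite[\S6]{DSS} and \cite{Bel}. For $n=0$ this is the Brown--Adams representability theorem in the form given by Neeman \cite{Nee97}.

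A third source has been hoped for, namely very large test objects. Rosick\'y \cite{Ros} proposed that the $\alpha$-compact objects should satisfy Brown--Adams representability for suitable large cardinals~$\alpha$. Neeman \cite{Nee09} axiomatized the resulting invariants under the name of \emph{Rosick\'y functors}, drew strong consequences from them, and asked whether every well generated category has one. The original proposal fails, as was shown by Bazzoni and \v S\v tov\'i\v cek \cite{BS}. This does not settle Neeman's question, because a Rosick\'y functor may exist even though the $\alpha$-compact objects fail for every~$\alpha$. Indeed, Muro and Ravent\'os \cite{MR} gave such an example, and showed that a Rosick\'y functor always comes from a UCT for \emph{some} set of objects. So all sets have to be considered at once.

\sep

Our main result says that, for regular varieties, the third source contributes nothing, and the better of the first two bounds is exact. For a field $k$, write $\nu(k)$ for the least $n\in\N$ with $|k|\le\aleph_n$, and put $\nu(k)=\infty$ if there is no such~$n$.

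\begin{thm}[See Theorem~\ref{thm:schemes}]\label{thm:intro-schemes}
Let $X$ be a regular scheme of finite type and of dimension $d$ over a field~$k$. Then
\[
\Dim\D_{\mathrm{qc}}(X)=\min\bigl(d,\ \nu(k)+1\bigr).
\]
Moreover, $\D_{\mathrm{qc}}(X)$ has a UCT with respect to some set of objects if and only if $d\le1$ or $k$ is countable.
\end{thm}

\begin{cor}[See Corollaries~\ref{cor:rosicky} and~\ref{cor:CH}]
The compactly generated category $\D(\C[x,y])$ has no Rosick\'y functor. The equality $\Dim\D(\C[x,y,z])=2$ is equivalent to the continuum hypothesis.
\end{cor}

The substance of Theorem~\ref{thm:intro-schemes} is the lower bound. It is a case of the following general result, which requires neither an enhancement nor a set of generators.

\begin{thm}[See Theorem~\ref{thm:lower}]\label{thm:intro-lower}
Let a tensor triangulated category with coproducts act on $\cT$, and let $(R,\fm)$ be a commutative noetherian local ring mapping to the endomorphism ring of the tensor unit. Let $P\in\cT$ be a compact object such that each $\cT(P,\Sigma^iP)$ is a finitely generated $R$-module. If the $R$-module $\cT(P,P)$ has Krull dimension $d$, then
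\[
\Dim\cT\ \ge\ \min\bigl(d,\ \nu(R/\fm)+1\bigr).
\]
\end{thm}

For example, the stable module category of a finite group of $p$-rank at least three, over an uncountable field of characteristic $p$, has no UCT (Theorem~\ref{thm:stmod}). Neither has the category of modules over Morava $E$-theory of height at least three (Example~\ref{ex:morava}).

Let us compare this with earlier lower bounds. When $\cC$ consists of all compact objects, the failure of the UCT over uncountable fields was studied in \cite{Nee97,Bel,CKN} and, recently, in \cite{Bird}. The number $\min(d,n+1)$ first appeared in Osofsky's computation of the projective dimension of a field of rational functions \cite{Oso}, which Benson \cite{Ben} used to produce long composites of phantom maps. For finite or countable sets of small objects there are the bounds of Rouquier \cite{Rou}, of Bergh, Iyengar, Krause and Oppermann \cite{BIKO}, and of Olander \cite{Ola}. The objects that witness these bounds, such as function fields and residue fields of general points, range over a set. In our problem they can simply be added to~$\cC$. We therefore need witnesses of arbitrarily large size. The ancestor of such results is Chase's theorem on products that decompose into small summands \cite{Chase}, which corresponds to the bound $\Dim\geq 1$.

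The proof has two parts. In \S\ref{sec:trees} we turn any matrix over $R$ into a map that is invisible to a prescribed set $\cC$. The construction is a simple instance of the prediction trees known as Shelah's black box \cite{EM}. In \S\ref{sec:products} we show that a tensor product of $m$ such maps can be nonzero, if the trees have heights $\aleph_0,\dots,\aleph_{m-1}$. Using different alephs in different directions is an idea that goes back to Kuratowski \cite{Kur}. The upper bounds are in \S\ref{sec:upper} and the applications in \S\ref{sec:examples}.

We do not answer Question~\ref{q:main} for every category. Our two bounds need not meet for singular schemes, nor for uncountable local rings with countable residue field; see Question~\ref{q:open}.

\subsection{Conventions and notations}
We work in ZFC. Every ambient triangulated category has all set-indexed coproducts, and $\cT^c$ denotes the compact objects of $\cT$. A \emph{test set} is a set of objects closed under $\Sigma$ and $\Sigma^{-1}$. An essentially small subcategory is tacitly replaced by a set of representatives. We write $\Add\cC$ for the class of retracts of coproducts of objects of $\cC$. Inside a tensor product of morphisms, the name of an object stands for its identity. Schemes are nonempty, and $\delta_{il}$ is the Kronecker symbol.

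\section{Preliminaries on resolutions and dimension}\label{sec:prelim}

Let $\cC$ be a test set in $\cT$. A morphism $f\colon X\to X'$ is a \emph{$\cC$-ghost} if $fa=0$ for all $a\colon C\to X$ with $C\in\Add\cC$. It is a \emph{$\cC$-coghost} if $bf=0$ for all $b\colon X'\to C$ with $C\in\Add\cC$. In the first definition it would suffice to take $C\in\cC$, but in the second it would not.

\begin{defi}\label{defi:uct}
We say that $\cT$ \emph{has a UCT with respect to $\cC$} if every object $X$ lies in a triangle
\[
C_1\longrightarrow C_0\longrightarrow X\xrightarrow{\ w\ }\Sigma C_1
\]
in which $C_0,C_1\in\Add\cC$ and $w$ is a $\cC$-ghost.
\end{defi}

\begin{remark}
Put $hX=\cT(-,X)|_{\Add\cC}$. The triangle gives a projective resolution $0\to hC_1\to hC_0\to hX\to0$ in the abelian category of finitely presented functors on $\Add\cC$. Applying $\cT(-,Y)$ to the triangle then gives \eqref{eq:uct}. If $\cC$ consists of compact generators, the definition says that every $hX$ has projective dimension at most one as a $\cC$-module. This is the situation of \cite[\S9]{DSS}.
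\end{remark}

\begin{defi}\label{defi:dim}
Put $\lev{\cC}{1}=\Add\cC$. Let $\lev{\cC}{r+1}$ consist of the retracts of those objects $Z$ which lie in a triangle $Z'\to Z\to C\to\Sigma Z'$ with $Z'\in\lev{\cC}{r}$ and $C\in\Add\cC$. The \emph{large dimension} of $\cT$ is
\[
\Dim\cT=\inf\{\,r\in\N\mid \cT=\lev{\cC}{r+1}\text{ for some test set }\cC\,\}\ \in\ \N\cup\{\infty\}.
\]
\end{defi}

By the octahedral axiom, the same classes result if the roles of $Z'$ and $C$ are exchanged. Part~(3) of the next lemma is the usual ghost lemma \cite{Chr}, in dual form.

\begin{lemma}\label{lemma:basic}
\leavevmode
\begin{enumerate}
\item If $\cT$ has a UCT with respect to some test set, then $\Dim\cT\le1$.
\item If $\cT\to\cT'$ is exact, essentially surjective and preserves coproducts, then $\Dim\cT'\le\Dim\cT$.
\item If $X_0\to X_1\to\dots\to X_m$ are $\cC$-coghosts with nonzero composite and $m\geq1$, then $X_m\notin\lev{\cC}{m}$.
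\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definitions. For (3) we show, by induction on $m$, that every map $b\colon X_m\to Z$ with $Z\in\lev{\cC}{m}$ vanishes on $X_0$. The case $m=1$ is the definition of a coghost. For $m>1$ we may assume that there is a triangle $Z'\to Z\to C\to \Sigma Z'$ with $Z'\in\lev{\cC}{m-1}$ and $C\in\Add\cC$. The restriction of $b$ to $X_{m-1}$ becomes zero in $C$. So it lifts to $Z'$, and the lift vanishes on $X_0$ by induction. Now take $b=\id_{X_m}$.
\end{proof}

\sep

A map $Z\to\coprod_{s\in S}X_s$ is \emph{supported on} $S'\subseteq S$ if it factors through the summand $\coprod_{s\in S'}X_s$. Equivalently, its projection to the complementary summand is zero. For an infinite regular cardinal $\lambda$, the object $Z$ is \emph{$\lambda$-small} if every map from $Z$ to a coproduct is supported on fewer than $\lambda$ indices. Compact objects are $\aleph_0$-small.

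\begin{lemma}\label{lemma:small}
The $\lambda$-small objects form a triangulated subcategory, which is closed under coproducts of fewer than $\lambda$ objects.
\end{lemma}

\begin{proof}
Suspensions are clear, and coproducts follow from the regularity of $\lambda$. Let $Z'\to Z\to Z''\to\Sigma Z'$ be a triangle with $Z'$ and $Z''$ both $\lambda$-small, and consider a map $Z\to\coprod_sX_s$. After projecting away fewer than $\lambda$ summands, it vanishes on $Z'$ and so factors through $Z''$. After projecting away fewer than $\lambda$ further summands, it is zero.
\end{proof}

\section{Two ways to build short resolutions}\label{sec:upper}

The first upper bound is known.

\begin{prop}\label{prop:cardinality}
Let $\cT$ be compactly generated, and suppose that $\cT^c$ has a skeleton with at most $\aleph_n$ morphisms, where $n\in\N$. Then $\cT=\lev{\cT^c}{n+2}$, so $\Dim\cT\le n+1$. If $n=0$, then $\cT$ has a UCT with respect to $\cT^c$.
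\end{prop}

\begin{proof}
By \cite[Theorem~6.1]{DSS}, every cohomological functor on $\cT^c$ has projective dimension at most $n+1$. Both claims follow by lifting a projective resolution of $\cT(-,X)|_{\cT^c}$ to $\cT$; see the proof of \cite[Corollary~6.2]{DSS} and \cite[\S9]{DSS}.
\end{proof}

For the second bound, let $X$ be a noetherian scheme. We identify $\D_{\mathrm{qc}}(X)$ with the derived category of quasi-coherent sheaves. Coproducts of injective quasi-coherent sheaves are injective, and every injective is a coproduct of indecomposable ones, of which there is one for each point of $X$. Moreover, injectivity can be tested on stalks. For these facts see \cite[II.7]{Har}.

Let $\cE$ be the test set of all suspensions of indecomposable injectives. Up to isomorphism, $\Add\cE$ consists of the complexes $I$ of injectives with zero differential. For such a complex and any $Y$ we have
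\begin{equation}\label{eq:inj}
\Hom(Y,I)\cong\prod_{i\in\Z}\Hom(\cH^iY,I^i).
\end{equation}

\begin{prop}\label{prop:regular}
Let $X$ be a regular noetherian scheme of finite dimension~$d$. Then $\D_{\mathrm{qc}}(X)=\lev{\cE}{d+1}$. If $d\le1$, then $\D_{\mathrm{qc}}(X)$ has a UCT with respect to $\cE$.
\end{prop}

\begin{proof}
Every quasi-coherent sheaf has injective dimension at most $d$. Starting from a complex $Y_0$, use \eqref{eq:inj} to choose triangles $Y_j\to I_j\to Y_{j+1}\to\Sigma Y_j$ in which $I_j\in\Add\cE$ and the first map is injective on cohomology. The cohomology sheaves of $Y_d$ are $d$-th cosyzygies, so they are injective. Thus $Y_d\in\Add\cE$ by \eqref{eq:inj}, and $Y_0\in\lev{\cE}{d+1}$.

Now let $d\le1$, so that quotients of injectives are injective. For a sheaf $M$, the sum $M_0$ of the images of all maps from injectives to $M$ is then injective. Write $M=M_0\oplus M'$ and choose an injective resolution $0\to M'\to I^0\to I^1\to0$. We get a triangle
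\[
\Sigma^{-1}I^0\longrightarrow M_0\oplus\Sigma^{-1}I^1\longrightarrow M\longrightarrow I^0
\]
whose last map vanishes on $M_0$. As the category of sheaves is hereditary, any complex $Y$ is the coproduct of its shifted cohomology sheaves. Take the corresponding coproduct of shifts of these triangles. Its last map is an $\cE$-ghost by \eqref{eq:inj}, because every map from an injective to $M=\cH^iY$ lands in $M_0$.
\end{proof}

\section{Trees produce coghosts}\label{sec:trees}

In this section and the next we work in the following setting.

\begin{hyp}\label{hyp:action}
Let $(\cS,\otimes,\one)$ be a symmetric tensor triangulated category with coproducts, whose tensor product preserves coproducts. Suppose that $\cS$ acts on $\cT$ in the sense of \cite{Ste13}. Thus there is an associative and unital pairing $\otimes\colon\cS\times\cT\to\cT$, which is exact and preserves coproducts in each variable. We also fix a commutative ring $R$ and a homomorphism $R\to\End_\cS(\one)$.
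\end{hyp}

The basic example is the action of $\cS$ on itself. In general, $\cS$ and $\cT$ become $R$-linear and both products $\otimes$ are $R$-bilinear. We will permute tensor factors from $\cS$ without comment.

\begin{notation}
All free $R$-modules come with a basis. For such a module $U$, let $\ul U\in\cS$ be the coproduct of copies of $\one$ indexed by the basis. An $R$-linear map $U\to U'$ induces a morphism $\ul U\to\ul U'$, which we denote by the same letter. For $Z,Y\in\cT$, morphisms $\ul U\otimes Z\to Y$ are the same as $R$-linear maps $U\to\cT(Z,Y)$.
\end{notation}

\begin{construction}\label{constr:tree}
The input consists of an infinite regular cardinal $\lambda$, a free module $U$, elements $r_i\in U$ for $i<\lambda$, and a cardinal $\kappa\ge2$.

Let $E$ be free on $(e_i)_{i<\lambda}$ and define $r\colon E\to U$ by $r(e_i)=r_i$. Choose a triangle
\begin{equation}\label{eq:J}
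J\xrightarrow{\ \phi\ }\ul E\xrightarrow{\ r\ }\ul U\longrightarrow\Sigma J .
\end{equation}
It does not depend on $\kappa$.

Let $\Pi$ be the set of pairs $(\xi,\eta)$ with $\xi<\eta<\kappa$. A \emph{branch} is a function $\rho\colon\lambda\to\Pi$. A \emph{node of level $i<\lambda$} is a symbol $w_{\sigma,\xi}$, where $\sigma\colon i\to\Pi$ is a function and $\xi<\kappa$. Let $V$ be the free module on all nodes. For a branch $\rho$ and $i<\lambda$ put
\[
\pi_i^\rho=w_{\rho|i,\,\xi}-w_{\rho|i,\,\eta}\in V,\qquad\text{where }\rho(i)=(\xi,\eta).
\]
Take a copy $E^\rho$ of $E$ and a copy $U^\rho$ of $U$ for each branch, and define
\[
D\colon\ Q_1=\bigoplus_\rho E^\rho\ \longrightarrow\ Q_0=E\oplus V\oplus\bigoplus_\rho U^\rho,
\qquad e_i^\rho\longmapsto e_i-\pi_i^\rho+r_i^\rho .
\]
Let $p\colon\ul{Q_0}\to W$ be a cone of $D$, and let $\epsilon\colon E\to Q_0$ be the inclusion. The output of the construction is the morphism
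\[
g=p\,\epsilon\,\phi\colon\ J\longrightarrow W .
\]
\end{construction}

For each branch $\rho$, define $\pi^\rho\colon E\to Q_0$ by $e_i\mapsto\pi_i^\rho$. The difference $\epsilon-\pi^\rho$ is the sum of a map factoring through $D$ and a map factoring through $r$. Since $pD=0$ and $r\phi=0$, we obtain
\begin{equation}\label{eq:anybranch}
g=p\,\pi^\rho\phi\qquad\text{for every branch }\rho .
\end{equation}

\begin{prop}\label{prop:coghost}
Fix $\lambda$, $U$ and $(r_i)$. Let $\cC$ be a test set in $\cT$, and let $X\in\cT$ be an object such that $J\otimes X$ is $\mu$-small for some regular cardinal $\mu$. If $\kappa$ is large enough, then $g\otimes X\colon J\otimes X\to W\otimes X$ is a $\cC$-coghost.
\end{prop}

\begin{proof}
Up to isomorphism, there is only a set of coproducts $C$ of fewer than $\mu$ objects of $\cC$. Let $\kappa$ be larger than the cardinality of $\cT(X,C)$ for all of them.

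It suffices to show that $b\,(g\otimes X)=0$ for every map $b$ from $W\otimes X$ to a coproduct of objects of $\cC$. This composite is supported on fewer than $\mu$ indices. After projecting onto the corresponding summand, we may therefore assume that the target of $b$ is one of the objects $C$ above.

The map $b\,(p\otimes X)$ is an $R$-linear map $\beta\colon Q_0\to\cT(X,C)$. We define a branch $\rho$ by recursion. Suppose that $\sigma=\rho|i$ has been defined. The $\kappa$ elements $\beta(w_{\sigma,\xi})$ cannot all be distinct. So we can choose $\rho(i)=(\xi,\eta)$ with $\beta(w_{\sigma,\xi})=\beta(w_{\sigma,\eta})$.

For this branch, $\beta(\pi_i^\rho)=0$ for all $i<\lambda$. In other words, $b\,(p\pi^\rho\otimes X)$ vanishes on each summand of the coproduct $\ul E\otimes X$, and hence it is zero. Now \eqref{eq:anybranch} gives $b\,(g\otimes X)=0$.
\end{proof}

\section{Tensor products of coghosts}\label{sec:products}

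We keep Hypothesis~\ref{hyp:action}. The goal of this section is the lower bound.

\begin{thm}\label{thm:lower}
Suppose that $(R,\fm)$ is noetherian and local. Let $P\in\cT$ be a compact object such that $\cT(P,\Sigma^iP)$ is a finitely generated $R$-module for every $i\in\Z$, and let $d$ be the Krull dimension of the $R$-module $\cT(P,P)$. Then
\[
\Dim\cT\ge\min\bigl(d,\ \nu(R/\fm)+1\bigr).
\]
\end{thm}

Proposition~\ref{prop:coghost} supplies many coghosts, and the difficulty is to keep their composite from vanishing. We will show that a tree of height $\lambda$, however wide, can be removed from a tensor product whose other factors have $\lambda$-small source. This takes four lemmas. The first one replaces the statement that a small subset of a module involves few generators.

\begin{lemma}\label{lemma:cone}
Let $D\colon Q_1\to Q_0$ be any map of free modules, with cone $p\colon\ul{Q_0}\to W$. Let $y\colon Z\to W\otimes Y$ be a morphism in $\cT$, where $Z$ is $\lambda$-small. Then there is a set $S$ of fewer than $\lambda$ basis elements of $Q_0$ with the following property. If $\varphi\colon\ul{Q_0}\to N$ is a morphism in $\cS$ which satisfies $\varphi D=0$ and vanishes on the summands indexed by $S$, then there is $\bar\varphi\colon W\to N$ with
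\[
\bar\varphi\,p=\varphi\qquad\text{and}\qquad(\bar\varphi\otimes Y)\,y=0 .
\]
\end{lemma}

\begin{proof}
Let $\partial\colon W\to\Sigma\ul{Q_1}$ be the third map of the triangle. The map $(\partial\otimes Y)y$ is supported on a set $T$ of fewer than $\lambda$ basis elements of $Q_1$. Let $S_1$ be the set of basis elements of $Q_0$ that occur in $D(T)$. Then $|S_1|<\lambda$.

Let $q_1\colon Q_1\to Q_1'$ and $q_0\colon Q_0\to Q_0'$ be the quotients by the spans of $T$ and $S_1$. There is an induced map $D'\colon Q_1'\to Q_0'$ with $D'q_1=q_0D$. Complete it to a triangle with maps $p'\colon\ul{Q_0'}\to W'$ and $\partial'$. Choose $q\colon W\to W'$ with $qp=p'q_0$ and $\partial'q=(\Sigma q_1)\partial$. By the choice of $T$ we have $(\partial'q\otimes Y)y=0$. Hence
\[
(q\otimes Y)\,y=(p'\otimes Y)\,y'
\]
for some $y'\colon Z\to\ul{Q_0'}\otimes Y$. The map $y'$ is supported on a set $S_2$ of fewer than $\lambda$ basis elements. Put $S=S_1\cup S_2$.

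Let $\varphi$ be as in the statement. It vanishes on $S_1$, so $\varphi=\varphi'q_0$. We have $\varphi'D'q_1=\varphi D=0$, and $q_1$ is a split epimorphism. So $\varphi'D'=0$, and $\varphi'=\varphi''p'$ for some $\varphi''$. Set $\bar\varphi=\varphi''q$. Then $\bar\varphi p=\varphi$. Moreover $(\bar\varphi\otimes Y)y=(\varphi'\otimes Y)y'$, which is zero because $\varphi'$ vanishes on $S_2$.
\end{proof}

\begin{lemma}\label{lemma:key}
Let $g$ be as in Construction~\ref{constr:tree}, and let $u_*\in U$. Let $\psi\colon Z\to Y$ be a morphism in $\cT$ such that $Z$ is $\lambda$-small and $g\otimes\psi=0$. Then there is an index $i<\lambda$ with the following property.

Suppose we are given a morphism $\iota\colon\one\to N$ in $\cS$, an element $c\in R$ and a linear form $\theta\colon U\to R$ such that
\begin{equation}\label{eq:theta}
\theta(r_l)\,\iota=\delta_{il}\,c\,\iota\qquad\text{for all }l<\lambda .
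\end{equation}
Then there is an $R$-linear map $z\colon U\to\cT(Z,N\otimes Y)$ such that
\[
z(u_*)=0\qquad\text{and}\qquad z(r_l)=\delta_{il}\,c\,(\iota\otimes\psi)\quad\text{for all }l<\lambda .
\]
\end{lemma}

\begin{proof}
We have $(p\epsilon\otimes\psi)(\phi\otimes Z)=g\otimes\psi=0$. By the triangle \eqref{eq:J}, the map $p\epsilon\otimes\psi$ factors through $r\otimes Z$. So there is an $R$-linear map
\[
y\colon U\to\cT(Z,W\otimes Y)\qquad\text{with}\qquad y(r_l)=p\,e_l\otimes\psi\quad\text{for all }l ,
\]
where we regard $e_l$ as a morphism $\one\to\ul{Q_0}$. Apply Lemma~\ref{lemma:cone} to $y(u_*)$, and let $S$ be the resulting set. Let $B$ be the set of branches $\rho$ for which $S$ meets $U^\rho$. Both $S$ and $B$ have fewer than $\lambda$ elements. As $\lambda$ is regular, we can choose $i<\lambda$ so large that:
\begin{itemize}
\item $S$ contains neither $e_i$ nor any node of level $i$;
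\item the restrictions $\rho|i$, for $\rho\in B$, are pairwise distinct.
\end{itemize}

Define a linear form $\chi\colon V\to R$ as follows. For each $\rho\in B$, with $\rho(i)=(\xi,\eta)$, send the node $w_{\rho|i,\xi}$ to $1$. Send all other nodes to $0$. By the second condition on $i$, we have $\chi(\pi_i^\rho)=1$ for all $\rho\in B$. Also $\chi(\pi_l^\rho)=0$ for all $l\ne i$ and all branches~$\rho$.

Now let $\iota$, $c$ and $\theta$ be given. Define $\varphi_0\colon Q_0\to R$ by
\[
\varphi_0(e_l)=\delta_{il}\,c,\qquad \varphi_0|_V=c\,\chi,\qquad \varphi_0|_{U^\rho}=\bigl(\chi(\pi_i^\rho)-1\bigr)\,\theta ,
\]
and put $\varphi=\iota\varphi_0\colon\ul{Q_0}\to N$. By the choice of $i$ and $\chi$, it vanishes on $S$. Using \eqref{eq:theta}, we find that the component of $\varphi D$ at $e_l^\rho$ is
\[
\Bigl(\delta_{il}-\chi(\pi_l^\rho)+\bigl(\chi(\pi_i^\rho)-1\bigr)\delta_{il}\Bigr)\,c\,\iota .
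\]
This is zero both for $l=i$ and for $l\neq i$. So $\varphi D=0$, and Lemma~\ref{lemma:cone} provides $\bar\varphi\colon W\to N$. The map $z(u)=(\bar\varphi\otimes Y)\,y(u)$ has the required properties.
\end{proof}

We apply this to two kinds of input. The first is the usual presentation of a telescope.

\begin{lemma}\label{lemma:telescope}
Let $t\in R$. Apply Construction~\ref{constr:tree} with any $\kappa$ and with
\[
\lambda=\aleph_0,\qquad U\text{ free on }(u_l)_{l\in\N},\qquad r_l=u_l-tu_{l+1}.
\]
If $\psi\colon Z\to Y$ has compact source and $g\otimes\psi=0$, then $t^i\psi\in\bigcap_{a\ge1}t^a\,\cT(Z,Y)$ for some $i\in\N$.
\end{lemma}

\begin{proof}
Let $i$ be given by Lemma~\ref{lemma:key} for $u_*=u_0$. Put $\theta(u_l)=t^{i-l}$ for $l\le i$ and $\theta(u_l)=0$ for $l>i$. Then $\theta(r_l)=\delta_{il}$, so \eqref{eq:theta} holds with $\iota=\id_\one$ and $c=1$. We obtain $z\colon U\to\cT(Z,Y)$ with $z(u_0)=0$ and $z(r_l)=\delta_{il}\psi$. Since $\sum_{l<a}t^lr_l=u_0-t^au_a$, it follows that $t^i\psi=-t^az(u_a)$ for every $a>i$.
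\end{proof}

The second kind of input comes from a pencil of hypersurfaces. For $f\in R$, choose a triangle
\[
\one\xrightarrow{\ f\ }\one\xrightarrow{\ \iota_f\ }K(f)\xrightarrow{\ \partial\ }\Sigma\one .
\]
Recall that $f^2$ acts as zero on $K(f)$. Indeed, $f\cdot\id_{K(f)}$ vanishes on $\one$, so it factors through $\partial$, and $f\cdot\partial=0$.

\begin{lemma}\label{lemma:pencil}
Let $\lambda$ be an infinite regular cardinal and let $s,t\in R$. Let $(a_l)_{l<\lambda}$ be elements of $R$ whose pairwise differences are units, and put $f_l=s-a_lt$. Apply Construction~\ref{constr:tree} with any $\kappa$ and with
\[
U\text{ free on }u_*\text{ and }(u_l)_{l<\lambda},\qquad r_l=f_l^2u_l-u_* .
\]
If $\psi\colon Z\to Y$ has $\lambda$-small source and $g\otimes\psi=0$, then $t^3\,K(f_i)\otimes\psi=0$ for some $i<\lambda$.
\end{lemma}

\begin{proof}
Let $i$ be given by Lemma~\ref{lemma:key}. For $l\ne i$, the element $t$ is a unit multiple of $f_l-f_i$, so $t^3\in(f_l^2,f_i^2)$. Choose $c_l\in R$ with $c_lf_l^2\equiv t^3$ modulo $f_i^2$, and put
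\[
\theta(u_*)=-t^3,\qquad\theta(u_i)=0,\qquad\theta(u_l)=-c_l\quad(l\ne i).
\]
Then $\theta(r_l)\equiv\delta_{il}t^3$ modulo $f_i^2$. Thus \eqref{eq:theta} holds with $c=t^3$ and $\iota=\iota_{f_i^2}$. Evaluating the resulting map $z$ on $r_i$, and using $z(u_*)=0$, gives
\[
f_i^2\,z(u_i)=t^3\,\iota\otimes\psi .
\]
Tensor this equation with $K(f_i)$. The left side becomes zero, because $f_i^2$ acts as zero on $K(f_i)$. For the same reason $K(f_i)\otimes\iota$ is a split monomorphism, so it can be cancelled on the right side. What remains is $t^3\,K(f_i)\otimes\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $m=\min(d,\nu(R/\fm)+1)$. We may assume that $m\ge1$. Let $\cC$ be any test set. We must find an object outside $\lev{\cC}{m}$.

Choose a system of parameters $t=t_0,t_1,\dots,t_{d-1}\in\fm$ for the module $M=\cT(P,P)$. If $m\ge2$, the field $R/\fm$ has at least $\aleph_{m-1}$ elements, and we choose $a_l\in R$, for $l<\aleph_{m-1}$, with distinct residues. Their pairwise differences are units. Set
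\[
f_{j,l}=t_j-a_lt\qquad(1\le j<m,\ \ l<\aleph_j).
\]
Let $g_0\colon J_0\to W_0$ be the map of Lemma~\ref{lemma:telescope} for the element $t$. For $1\le j<m$, let $g_j\colon J_j\to W_j$ be the map of Lemma~\ref{lemma:pencil} for $\lambda=\aleph_j$ and the elements $f_{j,l}$. The object $W_j$ depends on a cardinal $\kappa_j$, which we have yet to choose. Consider
\[
X_j=W_0\otimes\dots\otimes W_{j-1}\otimes J_j\otimes\dots\otimes J_{m-1}\otimes P\qquad(0\le j\le m)
\]
and the maps $X_j\to X_{j+1}$ induced by $g_j$. The object $X_j$ depends only on $\kappa_0,\dots,\kappa_{j-1}$. It is $\mu$-small for some $\mu$ by Lemma~\ref{lemma:small}. Hence Proposition~\ref{prop:coghost} lets us choose $\kappa_0,\dots,\kappa_{m-1}$, in this order, so that every $X_j\to X_{j+1}$ is a $\cC$-coghost. By Lemma~\ref{lemma:basic}(3), it now suffices to prove that the composite $g_0\otimes\dots\otimes g_{m-1}\otimes P$ is nonzero.

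Suppose that it is zero. We remove the trees one by one, beginning with the highest. More precisely, we claim that for $j=m-1,\dots,0$ there are indices $i_{j+1},\dots,i_{m-1}$ such that
\begin{equation}\label{eq:induction}
t^{3(m-1-j)}\;g_0\otimes\dots\otimes g_j\otimes P_j=0,
\end{equation}
where
\[
P_j=K(f_{j+1,i_{j+1}})\otimes\dots\otimes K(f_{m-1,i_{m-1}})\otimes P .
\]
For $j=m-1$ this is our assumption. Assume that it holds for some $j\ge1$. Then $g_j\otimes\psi=0$ for
\[
\psi=t^{3(m-1-j)}\;g_0\otimes\dots\otimes g_{j-1}\otimes P_j .
\]
The object $P_j$ is compact. For any $Z$ and any $l$, the object $J_l\otimes Z$ is the fibre of a map between coproducts of $\aleph_l$ copies of $Z$. So the source of $\psi$ is $\aleph_j$-small by Lemma~\ref{lemma:small}. Lemma~\ref{lemma:pencil} now gives an index $i_j$ for which \eqref{eq:induction} holds with $j-1$ in place of~$j$. This proves the claim.

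Next apply Lemma~\ref{lemma:telescope} to \eqref{eq:induction} for $j=0$. It shows that some $t^e\cdot\id_{P_0}$ lies in $\bigcap_at^a\,\cT(P_0,P_0)$. Since $P_0$ belongs to the triangulated subcategory generated by $P$, the module $\cT(P_0,P_0)$ is finitely generated. By Krull's intersection theorem,
\begin{equation}\label{eq:torsion}
t^e\cdot\id_{P_0}=0 .
\end{equation}

To reach a contradiction, let $\mathfrak a$ be the ideal generated by the $m-1$ elements $f_{j,i_j}$. Then $\mathfrak a+(t)=(t_0,\dots,t_{m-1})$, so that
\[
\dim M/\mathfrak aM\ \ge\ d-m+1\ >\ d-m\ =\ \dim M/(\mathfrak a+(t))M .
\]
Hence there is a prime $\fq$ with $\mathfrak a\subseteq\fq$, $t\notin\fq$ and $M_\fq\ne0$. For any $Y\in\cT$ and $f\in R$, the module $\cT(P,Y)/f\,\cT(P,Y)$ embeds in $\cT(P,K(f)\otimes Y)$. All the modules $\cT(P,P_j)$ are finitely generated. So Nakayama's lemma, applied $m-1$ times, gives $\cT(P,P_0)_\fq\ne0$. But $t$ is invertible on this module, and nilpotent on it by \eqref{eq:torsion}. This contradiction completes the proof.
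\end{proof}

\section{Examples from geometry, algebra and topology}\label{sec:examples}

\subsection{Schemes}

We begin with the results announced in the introduction.

\begin{thm}\label{thm:schemes}
Let $X$ be a noetherian scheme.
\begin{enumerate}
\item For every point $x\in X$, with residue field $k(x)$, we have
\[
\Dim\D_{\mathrm{qc}}(X)\ge\min\bigl(\dim\cO_{X,x},\ \nu(k(x))+1\bigr).
\]
\item If $X$ is of finite type and of dimension $d$ over a field $k$, then
\[
\min\bigl(d,\nu(k)+1\bigr)\ \le\ \Dim\D_{\mathrm{qc}}(X)\ \le\ \nu(k)+1 .
\]
\item If in addition $X$ is regular, then $\Dim\D_{\mathrm{qc}}(X)=\min(d,\nu(k)+1)$. In this case there is a UCT with respect to some test set if and only if $d\le1$ or $k$ is countable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $R=\cO_{X,x}$. Taking the stalk at $x$ is an exact functor $\D_{\mathrm{qc}}(X)\to\D(R)$ that preserves coproducts. It is essentially surjective, because a complex of $R$-modules is the stalk of its derived direct image. By Lemma~\ref{lemma:basic}(2), it suffices to apply Theorem~\ref{thm:lower} to $\cS=\cT=\D(R)$ and $P=R$.

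(2) For the lower bound, apply (1) to a closed point on a component of dimension~$d$. For the upper bound we may assume that $n=\nu(k)$ is finite. The category $\D_{\mathrm{qc}}(X)$ is generated by one compact object $G$ by \cite{BvdB}. A finite affine cover shows that each $\Hom(G,\Sigma^iG)$ has countable dimension over~$k$. By induction on the number of cones, the compact objects have a skeleton with at most $\aleph_n$ morphisms. Now use Proposition~\ref{prop:cardinality}.

(3) The formula follows from (2) and Proposition~\ref{prop:regular}. If $k$ is countable or $d\le1$, a UCT is provided by Proposition~\ref{prop:cardinality} or Proposition~\ref{prop:regular}, respectively. In all other cases $\Dim\D_{\mathrm{qc}}(X)\ge2$, and there is no UCT by Lemma~\ref{lemma:basic}(1).
\end{proof}

\begin{cor}\label{cor:rosicky}
If $X$ is of finite type and of dimension at least two over an uncountable field, then $\D_{\mathrm{qc}}(X)$ has no Rosick\'y functor. In particular, $\D(\C[x,y])$ has none.
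\end{cor}

\begin{proof}
We use two results of Muro and Ravent\'os. By \cite[\S5]{MR}, a well generated category with a Rosick\'y functor contains, for some regular cardinal $\alpha$, a perfect generating set $\cC$ of $\alpha$-compact objects, closed under suspensions and under coproducts of fewer than $\alpha$ objects, whose restricted Yoneda functor is full. By \cite[\S1]{MR}, fullness implies that every object lies in a triangle as in Definition~\ref{defi:uct}. This would give $\Dim\D_{\mathrm{qc}}(X)\le1$, contrary to Theorem~\ref{thm:schemes}(2).
\end{proof}

\begin{cor}\label{cor:CH}
Let $X$ be a smooth complex variety of dimension at least three. Then $\Dim\D_{\mathrm{qc}}(X)=2$ if the continuum hypothesis holds, and $\Dim\D_{\mathrm{qc}}(X)\ge3$ if it fails.
\end{cor}

\begin{proof}
We have $\nu(\C)\ge1$, with equality if and only if $2^{\aleph_0}=\aleph_1$.
\end{proof}

\begin{remark}\label{rem:compact}
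In Theorem~\ref{thm:schemes}(3), the optimal value is attained by the test set of compact objects. For the bound $\nu(k)+1$ this is Proposition~\ref{prop:cardinality}. For the bound $d$, recall that the ghosts for this test set are the phantom maps, and that phantom maps are killed by every coproduct-preserving homological functor to a Grothendieck category \cite[\S2]{Kra}. So they vanish on cohomology sheaves, and they are $\cE$-coghosts by \eqref{eq:inj}. By Proposition~\ref{prop:regular} and Lemma~\ref{lemma:basic}(3), any $d+1$ of them compose to zero. It follows from \cite[\S3]{Chr} that every complex is built from perfect ones with $d$ cones. Thus no enlargement of the Brown--Adams invariant lowers the number of cones.
\end{remark}

\subsection{Stable module categories and singularity categories}

Let $G$ be a finite group and let $k$ be a field whose characteristic $p$ divides the order of $G$. The $p$-rank of $G$ is the largest $r$ such that $G$ contains $(\Z/p)^r$.

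\begin{thm}\label{thm:stmod}
If $G$ has $p$-rank $r$, then
\[
\min\bigl(r-1,\nu(k)+1\bigr)\ \le\ \Dim\StMod(kG)\ \le\ \nu(k)+1 .
\]
For $p=2$ and $G=(\Z/2)^r$ the first inequality is an equality. If $r\ge3$, then $\StMod(kG)$ has a UCT with respect to some test set if and only if $k$ is countable.
\end{thm}

\begin{proof}
The compact objects are represented by the finite dimensional modules, so the upper bound follows from Proposition~\ref{prop:cardinality}.

Put $H=H^*(G,k)$. By Quillen's theorem \cite{Qui}, $\Proj H$ has dimension $r-1$. Let $\fp$ be a closed point on a component of this dimension. By \cite[\S4 and \S8]{BIK}, there is a coproduct-preserving localization functor $Y\mapsto Y_\fp\cong k_\fp\otimes Y$ on $\StMod(kG)$, which localizes the graded modules of maps from compact objects at $\fp$. Its essential image $\cT$ is a tensor triangulated category with compact unit $k_\fp$.

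The graded endomorphism ring of this unit is the localization of Tate cohomology at $\fp$. It equals $H_\fp$, because the quotient of Tate cohomology by $H$ lives in negative degrees, while $\fp$ does not contain $H^{>0}$. The degree zero part $R$ of $H_\fp$ is the local ring of $\Proj H$ at $\fp$. It has dimension $r-1$ and its residue field contains $k$. Since $H_\fp$ is graded noetherian, each of its components is finitely generated over $R$. The lower bound now follows from Theorem~\ref{thm:lower}, with $\cS=\cT$ and $P=k_\fp$, and from Lemma~\ref{lemma:basic}(2).

If $G=(\Z/2)^r$, the $r$-th power of the radical of $kG$ is its socle. So every module is the direct sum of a free module and a module of Loewy length at most~$r$. The radical filtration then shows that $\Dim\StMod(kG)\le r-1$. The last claim follows from the lower bound, Lemma~\ref{lemma:basic}(1) and Proposition~\ref{prop:cardinality}.
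\end{proof}

The next example uses a genuine action, rather than a tensor structure on $\cT$.

\begin{example}
Let $(R,\fm)$ be a commutative noetherian Gorenstein local ring, and let $\cT$ be the stable category of Gorenstein projective $R$-modules. It is equivalent to the homotopy category of acyclic complexes of injectives, on which $\D(R)$ acts by \cite{Ste14}. Let $\fq$ be a prime such that $R_\fq$ is not regular, and let $P$ be a high syzygy of $R/\fq$. Then $P$ is compact in $\cT$, and the modules $\cT(P,\Sigma^iP)$ are finitely generated. Since $P_\fq$ is not free, $\fq$ lies in the support of $\cT(P,P)$. Theorem~\ref{thm:lower} therefore gives
\[
\Dim\cT\ge\min\bigl(\dim R/\fq,\ \nu(R/\fm)+1\bigr).
\]
\end{example}

\subsection{Ring spectra, and an open case}

\begin{example}\label{ex:morava}
Let $E$ be the Morava $E$-theory of height $h$, a commutative ring spectrum with
\[
\pi_*E=W(\mathbb F_{p^h})[[u_1,\dots,u_{h-1}]][u^{\pm1}].
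\]
The prime $\fp=(u_1,\dots,u_{h-1})$ of $\pi_0E$ has height $h-1$, and its residue field is uncountable. Apply Theorem~\ref{thm:lower} to the homotopy category of modules over the localization $E_\fp$, with $P=E_\fp$. By Lemma~\ref{lemma:basic}(2), the homotopy category of $E$-modules has large dimension at least $\min(h-1,2)$. So for $h\ge3$ it has no UCT with respect to any test set.
\end{example}

The lower bound counts the elements of a residue field, whereas the upper bound of Proposition~\ref{prop:cardinality} counts those of the whole ring. For $\Z_p[[x]]$ our results only show that the large dimension of the derived category is $1$ or $2$. This is a natural test case for the following question, to which Remark~\ref{rem:compact} gives a positive answer for regular varieties.

\begin{question}\label{q:open}
Let $\cT$ be compactly generated, with $\Dim\cT=r<\infty$. Is it always true that $\cT=\lev{\cT^c}{r+1}$?
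\end{question}

\end{document}
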